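\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\DM}{{\mathbf{DM}}}
\newcommand{\SH}{{\mathbf{SH}}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\etl}{{\text{\rm\'et}}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\tub}{{\rm tub}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{{\rm id}}
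\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Torsion in the higher Chow groups with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $D$ be an effective Cartier divisor on a smooth projective variety $X$ of
dimension $d$ over an algebraically closed field. For all $q \ge d$ and
$n \ge 0$, we identify the torsion of $\CH^q(X|D,n)$ away from the
characteristic with a relative \'etale cohomology group. The case
$(q,n) = (d,0)$ is a theorem of Krishna. The result follows from a comparison
of cycles with modulus with relative motivic cohomology, which holds for
quasi-projective varieties over any field. The range $q \ge d$ is optimal.
This settles a question of Binda and Krishna in positive characteristic.
\end{quote}
\setcounter{tocdepth}{1}
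\tableofcontents

\section{Introduction}\label{sec:Intro}
Torsion in Chow groups is hard to control in general, but in high codimension
it is governed by \'etale cohomology. Let $X$ be a smooth projective variety of
dimension $d$ over an algebraically closed field of exponential characteristic
$p$, and let $l \neq p$ be a prime. Bloch \cite{Bl79} identified
$\CH_0(X)\{l\}$ with $H^{2d-1}_\etl(X, \Q_l/\Z_l(d))$. Suslin \cite{Sus} later
showed that all higher Chow groups of codimension $q \ge d$ with finite
coefficients are \'etale cohomology groups, even when $X$ is only
quasi-projective (see \cite{Kel} for positive characteristic).

Building on the additive Chow groups and on the work of Kerz and Saito
\cite{KS}, Binda and Saito \cite{BS} attached higher Chow groups
$\CH^q(X|D,n)$ to an effective Cartier divisor $D \subset X$. Krishna
\cite[Theorem~1.1]{Kr} proved the analogue of Bloch's theorem:
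\begin{equation}\label{eqn:Krishna}
\CH_0(X|D)\{l\} \simeq H^{2d-1}_\etl(X|D, \Q_l/\Z_l(d)).
\end{equation}
His proof goes through the double of $X$ along $D$ \cite{BK18} and is specific
to 0-cycles. The later comparison isomorphisms with motivic cohomology and
Suslin homology in \cite{KP}, \cite{BK22} and \cite{BK23} also concern
$\CH_0(X|D)$. Binda and Krishna \cite[Question~1.8]{BK23} asked whether there
are such isomorphisms for all $q$ and $n$.

Less is known for $n > 0$. Miyazaki \cite{Miy} showed that, with coefficients
prime to $p$, the modulus condition can be relaxed to the condition that cycles
miss $D$. If $X$ is projective and $X \setminus D$ is affine, such cycles of
codimension $d$ are finite over the cube, and one is reduced to the theorem of
Suslin and Voevodsky \cite{SV96}. For affine $X$, Suslin's moving lemma has been
extended to cycles with modulus in \cite{KM} and \cite{Kai}. However, Suslin
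passes from affine to general varieties by the localization sequence, and the
usual form of this sequence fails in the presence of a modulus.

\subsection{The main results}
In this paper, a \emph{pair of dimension $d$} consists of a quasi-projective
$k$-scheme $X$ of pure dimension $d$ and an effective Cartier divisor
$D \subset X$, possibly empty, such that $U = X \setminus D$ is smooth. There is
no condition on the multiplicities or singularities of $D$, and $X$ may be
singular along $D$. We extend \eqref{eqn:Krishna} as follows.

\begin{thm}[Bloch's torsion theorem in all degrees]\label{thm:Intro-1}
Let $(X,D)$ be a pair of dimension $d$ over an algebraically closed field of
exponential characteristic $p$. Let $l \neq p$ be a prime, $q \ge d$ and
$n \ge 0$. There is a canonical surjection
\[
\tau_{X|D} \colon H^{2q-n-1}_\etl(X|D, \Q_l/\Z_l(q)) \longrightarrow
\CH^q(X|D,n)\{l\}
\]
with kernel $\CH^q(X|D,n+1) \otimes \Q_l/\Z_l$. It is an isomorphism if $X$ is
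projective, or if $q > d$, or if $n \ge d$.
\end{thm}

This is deduced from the next two theorems, which need neither projectivity nor
an algebraically closed base field.

\begin{thm}[Suslin's theorem with modulus]\label{thm:Intro-2}
Let $(X,D)$ be a pair of dimension $d$ over a field $k$, and let $m$ be
invertible in $k$. Assume that ${\rm cd}_l(k) \le e$ for all primes $l \mid m$.
Then for $q \ge d+e$ and all $n$, the cycle class map is an isomorphism
\[
\CH^q(X|D,n; \Z/m) \xrightarrow{\simeq} H^{2q-n}_\etl(X|D, \mu_m^{\otimes q}).
\]
\end{thm}

\begin{thm}[Comparison with motivic cohomology]\label{thm:Intro-3}
Let $(X,D)$ be a pair of dimension $d$ over a field $k$. Let $R$ be a
$\Z[1/p]$-algebra if ${\rm char}(k) = p > 0$, and let $R = \Z/m$ with $m \ge 1$
if ${\rm char}(k) = 0$. Then for $q \ge d$ and all $n$, the cycle class map is an
isomorphism
\[
\CH^q(X|D,n; R) \xrightarrow{\simeq} H^{2q-n}_\cdh(X|D, R(q)).
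\]
\end{thm}

The target here is the relative cdh motivic cohomology. It is the motivic
cohomology of $U$ with compact support when $X$ is projective.
Theorem~\ref{thm:Main} gives a version for cycles which merely miss $D$. That
version allows singular $U$ and is integral in characteristic zero.

The ranges are optimal. All three statements fail for every $q$ with
$1 \le q < d$, already for a simple normal crossing divisor on a smooth
projective variety (Example~\ref{exm:low}). In the one case that
Theorem~\ref{thm:Intro-1} leaves out, namely $q = d > n$ with $X$ not projective,
$\tau_{X|D}$ need not be injective (Example~\ref{exm:open}).

We prove nothing about $p$-primary torsion, which depends on the multiplicities
of $D$. For instance, $\CH_0(\P^1|2\infty) = \Z \oplus k$. The same example shows
that one cannot take $R = \Z$ in Theorem~\ref{thm:Intro-3}, in any
characteristic.

\subsection{Applications}
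The question of Binda and Krishna asks whether
$\CH^q(X|D,n;R) \simeq H^{2q-n}_c(U,R(q))$ when $X$ is smooth projective and $D$
is a reduced simple normal crossing divisor. In positive characteristic,
Theorem~\ref{thm:Intro-3} shows that the answer is yes for $q \ge d$, with no
hypothesis on $D$. Example~\ref{exm:low} shows that it is no for $1 \le q < d$,
in every characteristic. For $q \ge d$ in characteristic zero, the question is
posed with integral coefficients, and we obtain only finite coefficients.

We also get descent for cycles with modulus. Recall that Binda and Saito define
$H^i_{\mathcal M}(X|D,R(q))$ as the Nisnevich hypercohomology of their cycle
complex. See \cite{RS} for earlier cases of the following comparison.

\begin{cor}\label{cor:descent}
Under the hypotheses of Theorem~\ref{thm:Intro-3}, the natural map
$\CH^q(X|D,n;R) \to H^{2q-n}_{\mathcal M}(X|D,R(q))$ is an isomorphism.
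\end{cor}

The first part of the next result is a cycle-theoretic analogue, in every
dimension, of the vanishing proved for surfaces in \cite[Corollary~1.5]{Kr}.

\begin{cor}\label{cor:div}
Let $(X,D)$ be a pair of dimension $d$ over an algebraically closed field, let
$l \ne p$ be a prime and let $q \ge d$.
\begin{enumerate}
\item If $X$ is projective, then $\CH^q(X|D,n) \otimes \Q_l/\Z_l = 0$ for
$n \ge 1$.
\item Multiplication by $l$ on $\CH^q(X|D,n)$ has finite kernel and cokernel.
It is bijective if $n > 2q$ or $n < 2(q-d)-1$.
\end{enumerate}
\end{cor}

\subsection{Outline of proofs}
We never move a cycle in the direction of $X$, since it might then run into $D$.
For a parameter scheme $S$, we consider instead the motivic cohomology $E(S)$ of
$X \times S$ with supports in arbitrary closed sets that miss $D \times S$. This
construction is modelled on Levine's homotopy coniveau tower \cite{Lev08} and his
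tubular neighborhoods \cite{Lev07}, with Zariski in place of Nisnevich
neighborhoods.

In \S\ref{sec:cycle}, we show that $E(\Delta^\bullet)$ computes the complex of
cycles that miss $D$, in every codimension. The gain is that $E$ is a presheaf
with transfers, to which the cdh methods of Friedlander--Voevodsky \cite{FV} and
Kelly \cite{Kel} apply. In \S\ref{sec:Alex}, we prove an Alexander duality for
families of proper subvarieties of $U$. It identifies $E(\Delta^\bullet)$ with
the Suslin complex of $U$ when $X$ is projective and $q = d$. In
\S\ref{sec:comp}, we reach the general case by alterations, the projective bundle
formula and Milnor excision. The results on torsion follow in
\S\ref{sec:torsion} from a weight argument, as in \cite{Bl79}.

\subsection{Notations}
The base field $k$ has exponential characteristic $p$, and $\Lambda = \Z[1/p]$.
From \S\ref{sec:motives} to the end of \S\ref{sec:open}, $k$ is perfect. We write
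$\Sch_S$ for the category of separated $S$-schemes of finite type. Complexes are
indexed homologically, and their fibers and colimits are formed in the derived
$\infty$-category. A simplicial or cubical complex is identified with its total
complex, taken modulo degenerate elements. The $l$-primary torsion of an abelian
group $A$ is $A\{l\}$. The inclusion $U \to X$ is denoted by $j$, and
$H^*_\etl(X|D,-) = H^*_\etl(X, j_!(-))$.

\section{Review of cycles with modulus and motives}\label{sec:review}

\subsection{Higher Chow groups with modulus}
Let $\square^n = \A^n$, with faces given by setting coordinates equal to $0$ or
$1$. Let $F_n$ be the reduced divisor $(\P^1)^n \setminus \square^n$. The complex
$z^q(X|D,\bullet)$ of \cite{BS} is generated in degree $n$, modulo degenerate
cycles, by the integral closed $V \subset U \times \square^n$ of codimension $q$
which meet all faces properly and satisfy the modulus condition. This condition
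says that $D \le F_n$ on the normalization of the closure of $V$ in
$X \times (\P^1)^n$. One sets
$\CH^q(X|D,n;R) = H_n(z^q(X|D,\bullet) \otimes R)$.

The modulus condition forces $V$ to be closed in $X \times \square^n$. Imposing
only this consequence gives the \emph{naive} complex $z^q(X|D,\bullet)'$.

\begin{thm}[{Miyazaki \cite[\S5]{Miy}}]\label{thm:Miy}
For $R$ as in Theorem~\ref{thm:Intro-3}, the map
$z^q(X|D,\bullet) \otimes R \to z^q(X|D,\bullet)' \otimes R$ is a
quasi-isomorphism.
\end{thm}

\subsection{Motives}\label{sec:motives}
For $Y \in \Sch_k$, let $\DM(Y)$ be the category $\DM_\cdh(Y,\Lambda)$ of Cisinski
and D\'eglise. By \cite[\S5]{CD15}, it has the six operations, and it is the
category of modules in $\SH(Y)$ over the pull-back from $k$ of the motivic
Eilenberg--Mac Lane spectrum. We abbreviate $M(i)[2i]$ to $M\{i\}$, and we omit
pull-backs from the notation in $\RG(-,M)$. We set
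\[
H^i_\cdh(X|D,\Lambda(q)) = H_{-i}\RG(X, j_!\Lambda(q)).
\]

Let $\omega_Y = f^!\Lambda$, where $f \colon Y \to \Spec k$. If $Y$ is smooth of
pure dimension $d$, then $\omega_Y = \Lambda\{d\}$. The homology groups of
$\RG(Y,\omega_Y\{-s\})$ are the higher Chow groups $\CH_s(Y,n) \otimes \Lambda$
\cite[\S8]{CD15}. In particular, if $\dim Y \le s$, this complex is concentrated
in degree zero. It is then free on the fundamental classes of the $s$-dimensional
components of $Y$.

\subsection{Presheaves in the cdh topology}\label{sec:cdh}
We consider complexes $F$ of presheaves of $\Lambda$-modules on $\Sch_S$ such that
$F(\emptyset)$ is acyclic. Put $C_*F = F(- \times \Delta^\bullet)$. Let $L_\cdh$
be derived cdh sheafification and let $L = C_*L_\cdh$. Descent for the cdh
topology is a Mayer--Vietoris condition \cite{Voe10}, so it is preserved by
colimits. Hence $L$ is the localization onto the $\A^1$-invariant complexes with
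cdh descent. If $L_\cdh$ is computed by the Godement resolution, then $L$ is a
functor on complexes of presheaves which commutes strictly with restriction from
$\Sch_S$ to $\Sch_T$, for $T \in \Sch_S$.

For an open $S^\circ \subset S$, put $F^\circ(T) = F(T \times_S S^\circ)$. If $S$ is
integral with function field $K$, define $F_K$ on $\Sch_K$ by
$F_K(T_K) = \varinjlim F(T \times_S S^\circ)$, where $S^\circ$ runs over the dense
open subsets. More generally, $F$ is extended by colimits to filtered limits of
schemes with affine transition maps.

\begin{lem}\label{lem:L}
The functors $F \mapsto F^\circ$ and $F \mapsto F_K$ commute with $L$.
\end{lem}
\begin{proof}
Both commute with $C_*$. Both preserve cdh descent, because distinguished squares
are stable under base change and spread out from $K$. It remains to see that they
preserve cdh-local acyclicity, which can be tested on henselian valuation rings
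\cite{GK}. The stalk of $F_K$ at such a ring is a stalk of $F$. The stalk of
$F^\circ$ at such a ring $V$ is the value of $F$ on a quasi-compact open subset of
$\Spec V$. This subset is either empty or the spectrum of a localization of $V$,
which is again a henselian valuation ring.
\end{proof}

Finite correspondences between singular schemes are those of \cite{SV00}. We write
$\Lambda_\tr(Y)$ for the presheaf with transfers represented by $Y$.

\begin{thm}[Friedlander--Voevodsky, Kelly, Cisinski--D\'eglise]\label{thm:Kelly}
Let $K$ be a field of exponential characteristic $p$, and let $F$ be a complex of
presheaves of $\Lambda$-modules with transfers on $\Sch_K$.
\begin{enumerate}
\item If $K$ is perfect, then $C_*F(K) \to LF(K)$ is a quasi-isomorphism.
\item If $C_*F(K')$ is acyclic for every perfect field $K' \supset K$, then
$LF \simeq 0$.
\end{enumerate}
\end{thm}
\begin{proof}
The cdh topology is compatible with transfers \cite[\S10.4]{CD19}. So the homology
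presheaves $H$ of the cone of $F \to L_\cdh F$ have transfers, and $H_\cdh = 0$.
For such $H$ and perfect $K$, the complex $C_*H(K)$ is acyclic by the main theorem
of \cite[\S5.3]{Kel}. A complex is the colimit of its bounded below truncations,
and the usual spectral sequence converges for each of these. This gives (1).

By \cite[Proposition~8.1]{CD15}, the effective cdh motives on $\Sch_K$ embed fully
faithfully in Voevodsky's category $\DM^{\rm eff}(K^{\rm perf},\Lambda)$. An object
of the latter is zero if it vanishes on all function fields. By transfers, it is
enough that it vanish on their perfect closures $K'$. The value of $LF$ on $K'$ is
$C_*F(K')$, by (1) and the argument of Lemma~\ref{lem:L}. This gives (2).
\end{proof}

\subsection{Alterations}
We shall use Gabber's theorem in the following standard form.

\begin{lem}\label{lem:devissage}
Fix a prime $l \neq p$ and an integer $d$. Let $\sP$ be a property of
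quasi-projective $k$-schemes of dimension at most $d$ which depends only on the
reduced scheme. Assume the following.
\begin{enumerate}
\item Smooth schemes, including the empty one, have $\sP$.
\item Let $\pi \colon Y' \to Y$ be projective and an isomorphism outside a closed
set $Z \subset Y$. If $Z$ and $\pi^{-1}(Z)$ have $\sP$, then $Y$ has $\sP$ if and only
if $Y'$ does.
\item If $Y' \to Y$ is finite flat of constant degree prime to $l$ and $Y'$ has
$\sP$, then so does $Y$.
\end{enumerate}
Then every quasi-projective $Y$ of dimension at most $d$ has $\sP$.
\end{lem}
\begin{proof}
Use induction on the dimension and then on the number of components. By (2), we
may assume that $Y$ is integral. Gabber's theorem \cite[Expos\'e~X]{ILO} gives a
projective alteration $Y' \to Y$ of degree prime to $l$ with $Y'$ smooth. By
flattening, there is a blow-up $Y_1 \to Y$ over which the strict transform $Y'_1$ of
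$Y'$ is finite flat. The property passes from $Y'$ to $Y'_1$ by (2), then to $Y_1$ by
(3), and then to $Y$ by (2).
\end{proof}

\section{The cycle class map}\label{sec:cycle}
In this section, $X$ is any quasi-projective $k$-scheme, $D \subset X$ is any
closed subset with complement $U$, and $r$ is any integer. For $S \in \Sch_k$, let
$\sW(S)$ be the set of closed subsets of $X \times S$ which are disjoint from
$D \times S$. It is filtered by inclusion, and it is stable under inverse image
along every morphism $S' \to S$.

\subsection{Good cycles}
Let $A$ be a product of algebraic simplices and cubes, and let
$O \subset X \times A$ be open. Call a closed set $V \subset O$ \emph{good} if
\begin{equation}\label{eqn:good}
\dim (V \cap (X \times F)) \le r + \dim F
\end{equation}
for every face $F$ of $A$, including $A$ itself. Let $z(O)$ be the free
$\Lambda$-module on the irreducible good sets of dimension $r + \dim A$. Thus
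$z(X \times \Delta^\bullet)$ is Bloch's complex with $\Lambda$-coefficients
\cite{Bl86}, which we also write as $z_r(X,\bullet)$. A cycle can be pulled back
along $\id_X \times g$, for any morphism $g$ of affine spaces, provided the inverse
image of its support has at most the expected dimension.

Put $h(O) = \RG(O,\omega_X\{-r\})$, and write $h_V(O)$ for the version with
supports in $V$. Then $h_V(O) = \RG(V,\omega_V\{-r-\dim A\})$. By
\S\ref{sec:motives}, forgetting supports gives a map
\begin{equation}\label{eqn:forget}
z(O) \simeq \varinjlim_{V \ {\rm good}} h_V(O) \longrightarrow h(O).
\end{equation}
It is natural for open immersions and for face and degeneracy maps. Indeed, the
middle term is concentrated in one degree, and on fundamental classes the
pull-back is the pull-back of cycles.

\begin{prop}[Bloch, Levine]\label{prop:absolute}
The map $z_r(X,\bullet) \to h(X \times \Delta^\bullet) \simeq
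\RG(X,\omega_X\{-r\})$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Suppose that $X$ is smooth and connected, and put $c = \dim X - r$. Both sides
vanish if $c < 0$. Otherwise this is the map from the $c$-th term of the homotopy
coniveau tower of $\Lambda\{c\}$ to $\Lambda\{c\}$. It is an equivalence because this
tower is the slice tower and $\Lambda\{c\}$ is $c$-effective
\cite[Theorems~7.1.1, 9.0.3, 10.5.1]{Lev08}. In general, embed $X$ as a closed
subscheme of a smooth scheme $Y$. Apply the smooth case to $Y$ and $Y \setminus X$,
and use the localization theorem \cite{Bl94}.
\end{proof}

\subsection{Two moving lemmas}
Let $z_\sW(A) \subset z(X \times A)$ consist of the cycles whose support belongs to
$\sW(A)$, and put
\[
z_\tub(A) = \varinjlim_{W \in \sW(A)} z((X \times A) \setminus W).
\]
For a pair of dimension $d$ and $r = d-q$, we have
$z_\sW(\square^\bullet) = z^q(X|D,\bullet)' \otimes \Lambda$.

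We need one more group. Let $B$ be a simplex or a cube and let
$O \subset X \times B$ be open. Define $z_O(A \times B)$ in the same way as
$z(X \times A \times B)$, except that for a face $F \times G$ with $G \ne B$,
condition \eqref{eqn:good} is imposed only over $O$.

Each of the two lemmas below asserts that certain cones of maps between cycle
complexes are acyclic. These complexes have norm maps for finite extensions of
$k$. If $k$ is finite, it thus suffices to treat its maximal pro-$2$ and pro-$3$
extensions. So we assume in both proofs that $k$ is infinite. The first lemma is a
variant of the translation argument of \cite[\S2]{Bl86}.

\begin{lem}\label{lem:contract}
Let $A^\bullet$ be $\Delta^\bullet$ or $\square^\bullet$. The pull-back maps
\[
z_\sW(A^\bullet) \to z_\sW(A^\bullet \times B), \quad
z_\tub(A^\bullet) \to z_\tub(A^\bullet \times B), \quad
z(X \times A^\bullet) \to z_O(A^\bullet \times B)
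\]
are quasi-isomorphisms.
\end{lem}
\begin{proof}
Let $V$ be an element of degree $n$ in one of the three targets. For $b \in B(k)$,
define $\phi_b \colon \A^1 \times B \to B$ by $\phi_b(t,y) = (1-t)y + tb$. In the
cubical case, let $\theta$ be the identification
$\square^{n+1} = \square^n \times \A^1$, with the usual sign. In the simplicial case,
let $\theta$ be the signed sum of the affine isomorphisms
$\Delta^{n+1} \to \Delta^n \times \A^1$ which triangulate the prism. We claim that for
general $b$, the cycle $H(V) = \theta^*\phi_b^*V$ is defined and lies in the same
target.

Since $\sW$ is stable under inverse images, only \eqref{eqn:good} has to be checked.
A term of $\theta$ carries a face of $A^{n+1}$ onto an affine subspace
$\Gamma \subset A^n \times \A^1$, and $\Gamma$ projects onto a face $F$ of $A^n$. Let
$G$ be a face of $B$. We must show that the inverse image of $|V|$ in
$X \times \Gamma \times G$ has dimension at most $r + \dim \Gamma + \dim G$.

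The part where $t = 0$ is contained in the inverse image of $|V|$ under the flat
projection $X \times \Gamma \times G \to X \times F \times G$. So the bound holds
there. (In the third case with $G \ne B$, it holds over $O$, as required.) For the
part where $t \neq 0$, let $b$ vary. The map
\[
\Gamma_{t \neq 0} \times G \times B \to F \times B, \qquad
((a,t),y,b) \mapsto (a, (1-t)y+tb)
\]
is flat. Hence the inverse image of $|V|$ has dimension at most
$r + \dim \Gamma + \dim G + \dim B$. Its fiber over a general $b$ satisfies the
required bound. This proves the claim.

Let $i_b^*$ denote restriction to $b$. We get
$\partial H(V) + H(\partial V) = \pm(V - {\rm pr}^*i_b^*V)$, so ${\rm pr}^*$ is
surjective on homology. If ${\rm pr}^*\alpha = \partial V$, then
$\alpha = \partial i_b^*V$ for general $b$, so it is also injective.
\end{proof}

Applying the first map of the lemma in each of the two directions, we obtain
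quasi-isomorphisms
\begin{equation}\label{eqn:cub-simp}
z_\sW(\square^\bullet) \longrightarrow z_\sW(\square^\bullet \times \Delta^\bullet)
\longleftarrow z_\sW(\Delta^\bullet).
\end{equation}

The second lemma rests on Bloch's method of moving by blow-ups \cite{Bl94}, in the
form given by Levine. Say that a scheme over $\Delta^n$ has \emph{level $\le s$} if
the inverse image of each face $F$ has dimension at most $s + \dim F$. Let
$\delta_i$ denote the coface maps.

\begin{thm}[{\cite[Theorem~1.9]{Lev01}}]\label{thm:Levine}
Let $k$ be infinite and $N \ge 0$. Suppose given finitely many morphisms
$\ov{C}_a \to \Delta^{n_a}$, with $n_a \in \{N-1,N\}$ and $\ov{C}_a$ integral of finite
type and of dimension $s_a + n_a$. Let $C_a \subset \ov{C}_a$ be dense open subsets of
level $\le s_a$. Then there are $\Z$-linear combinations of morphisms
\[
f \colon \Delta^N \to \Delta^N, \qquad g \colon \Delta^{N+1} \to \Delta^N, \qquad
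g_i \colon \Delta^N \to \Delta^{N-1} \quad (0 \le i \le N)
\]
with $\id - f = \sum_i (-1)^i g\delta_i + \sum_i \delta_i g_i$, such that the following
hold for every $a$ and every morphism $u$ with target $\Delta^{n_a}$ occurring in them.
\begin{enumerate}
\item The base change $u^{-1}C_a$ has level $\le s_a$.
\item If $u$ occurs in $f$, or if $\ov{C}_a$ has level $\le s_a$, then the closure of
$u^{-1}C_a$ in $u^{-1}\ov{C}_a$ has level $\le s_a$.
\end{enumerate}
\end{thm}

Levine states the theorem for closed subsets of $Y^\circ \times \Delta^n$ and their
closures in $Y \times \Delta^n$, where $Y^\circ \subset Y$ is open. To get the form above,
take $Y = \coprod \ov{C}_a$ and $Y^\circ = \coprod C_a$, and embed each $C_a$ as a graph.
The displayed identity is the part of his homotopy with source and target $\Delta^N$.

\begin{lem}\label{lem:loc}
\begin{enumerate}
\item The sequence $z_\sW(\Delta^\bullet) \to z(X \times \Delta^\bullet) \to
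z_\tub(\Delta^\bullet)$ is an exact triangle.
\item Let $O \subset X \times B$ be open and put $s = r + \dim B$. Then the inclusion
$z(O \times \Delta^\bullet) \subset z_s(O,\bullet)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first map is the kernel of the second. We show that the cokernel of the
second is acyclic. It is a simplicial module, so a homology class of degree $N$ is
represented by an element all of whose faces vanish. Lift this element to
$V \in z((X \times \Delta^N) \setminus W)$. After enlarging $W$, every component of
every $\delta_i^*V$ has good closure in $X \times \Delta^{N-1}$.

Apply Theorem~\ref{thm:Levine} to the components of $|V|$ and of the sets
$\delta_i^{-1}|V|$, together with their closures. In $z_\tub(\Delta^N)$ we get
\[
V = f^*V + \partial(g^*V) + \textstyle\sum_i g_i^*(\delta_i^*V).
\]
All terms are defined and good by part (1) of that theorem. By part (2), the cycles
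$f^*V$ and $g_i^*(\delta_i^*V)$ come from $z(X \times \Delta^N)$. So $V$ is a boundary
in the cokernel.

(2) Let $W$ be the complement of $O$ in $X \times B$. Restriction to $O$ gives injections
\[
\frac{z_O(\Delta^\bullet \times B)}{z_s(W,\bullet)} \to z(O \times \Delta^\bullet),
\qquad
\frac{z_s(X \times B,\bullet)}{z_s(W,\bullet)} \to z_s(O,\bullet).
\]
Both are quasi-isomorphisms, by the argument just given. For the first, we add to
the collection $\{C_a\}$ the components of the intersections of its members with the
faces of $B$. Part (1) of Theorem~\ref{thm:Levine} then preserves \eqref{eqn:good} for
these faces too. Finally, $z_s(X \times B,\bullet) = z_\emptyset(\Delta^\bullet \times B)$.
So the inclusion $z_O(\Delta^\bullet \times B) \subset z_s(X \times B,\bullet)$ is a
quasi-isomorphism, by Lemma~\ref{lem:contract} applied to $O$ and to $\emptyset$.
\end{proof}

\subsection{Cycles and cohomology with supports}
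For $M \in \DM(U)$ and a smooth $k$-scheme $S$, put
\[
E(M)(S) = \varinjlim_{W \in \sW(S)} \RG_W(U \times S, M)
= \varinjlim_{W \in \sW(S)} \RG_W(X \times S, j_!M).
\]
Forgetting supports and using homotopy invariance, we get a map
\begin{equation}\label{eqn:cM}
c_M \colon E(M)(\Delta^\bullet) \longrightarrow \RG(X,j_!M),
\end{equation}
which is natural in $M$. Note that $E(M)$ involves no condition on the dimension
of $W$.

\begin{prop}\label{prop:supports}
For every $r$, forgetting the good supports gives a quasi-isomorphism
$z_\sW(\Delta^\bullet) \to E(\omega_U\{-r\})(\Delta^\bullet)$.
\end{prop}
\begin{proof}
Put $T(S) = \varinjlim_{W \in \sW(S)} h((X \times S) \setminus W)$. The maps
\eqref{eqn:forget} send the triangle of Lemma~\ref{lem:loc}(1) to the triangle
\[
E(\omega_U\{-r\})(\Delta^\bullet) \to h(X \times \Delta^\bullet) \to T(\Delta^\bullet).
\]
The middle map is a quasi-isomorphism by Proposition~\ref{prop:absolute}. Let $P(A)$
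be the cone of $z_\tub(A) \to T(A)$. We have to show that $P(\Delta^\bullet)$ is acyclic.

For each $m$, the map $P(\Delta^\bullet) \to P(\Delta^\bullet \times \Delta^m)$ is a
quasi-isomorphism, by Lemma~\ref{lem:contract} and the homotopy invariance of $C_*T$.
Hence $P(\Delta^\bullet) \to P(\Delta^\bullet \times \Delta^\bullet)$ is a
quasi-isomorphism. It factors through the bisimplicial complex
\[
P'(n,m) = \varinjlim_{W \in \sW(\Delta^n)}
\Cone\big(z(O_W \times \Delta^m) \to h(O_W \times \Delta^m)\big),
\]
where $O_W = (X \times \Delta^n) \setminus W$. For fixed $n$ and $W$, the map
$z(O_W \times \Delta^\bullet) \to h(O_W \times \Delta^\bullet)$ is a quasi-isomorphism, by
Lemma~\ref{lem:loc}(2) and Proposition~\ref{prop:absolute} for the scheme $O_W$. So $P'$
is acyclic, and therefore $P(\Delta^\bullet)$ is acyclic.
\end{proof}

Combining \eqref{eqn:cub-simp}, Proposition~\ref{prop:supports} and \eqref{eqn:cM}, we
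obtain the \emph{cycle class map}
\begin{equation}\label{eqn:cl}
{\rm cl} \colon z_\sW(\square^\bullet) \simeq E(\omega_U\{-r\})(\Delta^\bullet)
\longrightarrow \RG(X, j_!\omega_U\{-r\}).
\end{equation}
It commutes with \'etale pull-back in $X$.

\section{Alexander duality in families}\label{sec:Alex}
In this section, $X$ is projective and $U$ is smooth of pure dimension $d$. Thus
$\sW(S)$ is the set of closed subsets of $U \times S$ which are proper over $S$. Our
goal is to show that $c_{\omega_U}$ is a quasi-isomorphism.

\subsection{The duality map}
Choose a complex $\sK$ of presheaves with transfers on $\Sch_k$ such that
$\sK(Y) \simeq \RG(Y,\Lambda\{d\})$ naturally in $Y$. It is $\A^1$-invariant and has cdh
descent. For $S \in \Sch_k$, $W \in \sW(S)$ and $T \in \Sch_S$, put
\begin{align*}
\Lambda_W(T) &= \{\alpha \in \Lambda_\tr(U)(T) : |\alpha| \subset W_T\}, \\
\sK_W(T) &= \Cone\big(\sK(X \times T) \to \sK((X \times T) \setminus W_T)\big)[-1].
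\end{align*}
By excision, $\sK_W(T) \simeq \RG_{W_T}(U \times T,\Lambda\{d\})$.

The diagonal $\Delta_U$ belongs to $\sW(U)$. Fix an element $\eta$ of the complex
$\sK_{\Delta_U}(U)$ which represents its fundamental class. For $\alpha \in \Lambda_W(T)$,
the correspondence $\id_X \times \alpha$ carries the complement of $W_T$ into the
complement of $\Delta_U$. So $\alpha \mapsto \alpha^*\eta$ defines a map of complexes of
presheaves $\Lambda_W \to \sK_W$ on $\Sch_S$. We denote its cone by $Q_W$. (Trace maps from
relative cycles to motivic homology are studied in general by Abe \cite{Abe}. We shall
not use his results.)

If $T$ is smooth, then $\alpha^*\eta$ is the class of the cycle $\alpha$ in cohomology with
supports in $|\alpha|$. Indeed, that group is free on the components of $|\alpha|$, so this
can be checked over a finite extension of the function field of $T$. There $\alpha$
becomes a combination of graphs, and a graph is a transversal pull-back of $\Delta_U$.

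\begin{lem}\label{lem:generic}
If $S$ is integral with function field $K$, then $(LQ_W)_K \simeq 0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:L}, we must show that $L((Q_W)_K) \simeq 0$. Finite correspondences and
motivic cohomology commute with the limit defining $(Q_W)_K$. So $(Q_W)_K$ is given by the
same construction over $K$, applied to the projective subscheme $W_K \subset U_K$. In
particular, it has transfers on $\Sch_K$.

Let $K' \supset K$ be perfect. By the remark above, $C_*\Lambda_W(K') \to C_*\sK_W(K')$ is
the composite
\[
\Lambda_\tr(W_{K'})(\Delta^\bullet_{K'}) \longrightarrow z_0(W_{K'},\bullet)
\longrightarrow \RG(W_{K'},\omega_{W_{K'}}).
\]
The first map is the inclusion of the equidimensional cycles in Bloch's complex. It is a
quasi-isomorphism by \cite[\S3]{Sus} and \cite[\S5.6]{Kel}. (If $W_{K'}$ is not of pure
dimension, apply this to a projective space containing it and to the complement, and use
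localization on both sides.) The second map is a quasi-isomorphism by
Proposition~\ref{prop:absolute}. We conclude by Theorem~\ref{thm:Kelly}(2).
\end{proof}

The lemma concerns all $K$-schemes, so it covers every constant family. The next proof
reduces arbitrary families to constant ones.

\begin{prop}\label{prop:Alex}
For all $S \in \Sch_k$ and $W \in \sW(S)$, the complex $LQ_W(S)$ is acyclic.
\end{prop}
\begin{proof}
Write $N(T,W) = LQ_W(T)$ for $T \in \Sch_S$. This depends only on $T$ and $W_T$.

Let $Z \subset S$ be closed with complement $S^\circ$, and let $W_Z \in \sW(S)$ be the part
of $W$ over $Z$. By excision, $\sK_{W_Z} \to \sK_W \to \sK_W^\circ$ is an exact triangle. The
sequence $0 \to \Lambda_{W_Z} \to \Lambda_W \to \Lambda_W^\circ$ is exact, and its last map is
cdh-locally surjective \cite[Theorems~4.2.9, 4.3.1]{SV00}. To see the latter, let $T$ be
integral and take a finite cycle over the open set $T \times_S S^\circ$. After a blow-up of
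$T$, the closures of its components become flat. They are then finite, because $W$ is proper
over $S$, and so the cycle extends. Noetherian induction on $T$ gives the required cdh cover.
Using Lemma~\ref{lem:L}, we obtain an exact triangle
\begin{equation}\label{eqn:N}
N(S,W_Z) \to N(S,W) \to N(S \setminus Z, W).
\end{equation}

Now let $Z$ be the image of $W$ in $S$, with its reduced structure. We argue by induction on
$e = \dim Z$, for all $S$ at once. The case $Z = \emptyset$ is trivial. Two operations leave
$N(S,W)$ unchanged.
\begin{enumerate}
\item[(a)] We may remove from $S$ a nowhere dense closed subset of $Z$, by \eqref{eqn:N} and
the induction hypothesis.
\item[(b)] We may replace $S$ by an \'etale $S$-scheme which is isomorphic to $S$ over $Z$.
This follows from Nisnevich descent, since $LQ_W$ vanishes on schemes over $S \setminus Z$.
\end{enumerate}
By (a), we may assume that $Z$ is smooth, and then by \eqref{eqn:N} that it is connected. By
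(a) and (b), we may further assume that $S$ is affine and that there is an \'etale map
$Z \to \A^e$. Extend it to $S \to \A^e$. Remove from $S \times_{\A^e} Z$ the complement of the
diagonal in $Z \times_{\A^e} Z$, and replace $S$ by the result, using (b). We now have a
retraction $\rho \colon S \to Z$.

Regard $W$ as an element of $\sW(Z)$, and let $W' \in \sW(S)$ be its inverse image under $\rho$.
Then $W'_Z = W$. For every dense open $Z^\circ \subset Z$, (a), (b) and \eqref{eqn:N} give
\[
N(S,W) \simeq N(\rho^{-1}Z^\circ,W) \simeq
\fib\big(N(\rho^{-1}Z^\circ,W') \to N(\rho^{-1}Z^\circ \setminus Z^\circ,W')\big),
\]
compatibly with shrinking $Z^\circ$. Let $K$ be the function field of $Z$. In the colimit over
$Z^\circ$, the two terms on the right become values of $(LQ_W)_K$, where $Q_W$ is now formed
over $Z$. They vanish by Lemma~\ref{lem:generic}.
\end{proof}

\subsection{The case of a smooth complement}

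\begin{thm}\label{thm:smooth}
If $X$ is projective and $U$ is smooth, then $c_{\omega_U}$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
Both sides are additive in $U$, so we may assume that $U$ has pure dimension $d$. For
$S \in \Sch_k$, put
\[
E(S) = \varinjlim_{W \in \sW(S)} \sK_W(S), \qquad
G(S) = \Cone\big(\sK(X \times S) \to \sK(D \times S)\big)[-1].
\]
On smooth schemes, $E$ is $E(\omega_U)$, and the restriction map $E \to G$ induces
$c_{\omega_U}$.

The complex $E$ has transfers. Indeed, let $\beta$ be a finite correspondence from $S'$ to $S$
and let $W \in \sW(S)$. The image $W'$ of $W \times_S |\beta|$ in $X \times S'$ belongs to
$\sW(S')$, and $\id_X \times \beta$ carries the complement of $W'$ into that of $W$. Since
$\Lambda_\tr(U)(S) = \varinjlim_W \Lambda_W(S)$, the element $\eta$ gives maps of complexes of
presheaves with transfers
\[
\Lambda_\tr(U) \longrightarrow E \longrightarrow G.
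\]

Let $Q$ be the cone of the first map. Each $Q_W$ maps to the restriction of $Q$ to $\Sch_S$,
and $L$ commutes with restriction. So the map $Q \to LQ$ factors, naturally in $S$, as
\[
Q(S) = \varinjlim_{W \in \sW(S)} Q_W(S) \longrightarrow
\varinjlim_{W \in \sW(S)} LQ_W(S) \longrightarrow LQ(S).
\]
The middle term is acyclic by Proposition~\ref{prop:Alex}. Hence $Q \to LQ$ is zero in the
derived category of presheaves. As $L$ is a localization, this means that $LQ \simeq 0$. By
Theorem~\ref{thm:Kelly}(1), the map
$\Lambda_\tr(U)(\Delta^\bullet) \to E(\Delta^\bullet)$ is a quasi-isomorphism.

Finally, $G$ is the internal Hom from the motive with compact support $M^c(U)$ to
$\Lambda\{d\}$, and the composite $\Lambda_\tr(U) \to G$ is defined by the class of the diagonal.
It is therefore the Poincar\'e duality isomorphism $M(U) \simeq M^c(U)^*\{d\}$ of
\cite[Theorem~4.3.7]{Voe00} and \cite[\S5.5]{Kel}. In particular,
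$\Lambda_\tr(U)(\Delta^\bullet) \to G(\Delta^\bullet) \simeq G(k)$ is a quasi-isomorphism. The
theorem follows.
\end{proof}

\section{The comparison theorem}\label{sec:comp}
We now prove the following result and deduce Theorem~\ref{thm:Intro-3} from it.

\begin{thm}\label{thm:Main}
Let $X$ be a quasi-projective scheme over a perfect field, and let $D \subset X$ be a closed
subset with complement $U$. For every $r \le 0$, the cycle class map
\[
{\rm cl} \colon z_\sW(\square^\bullet) \longrightarrow \RG(X,j_!\omega_U\{-r\})
\]
is a quasi-isomorphism.
\end{thm}

Fix a prime $l \neq p$. Say that $M \in \DM(U)$ is \emph{admissible} for $(X,D)$ if
$c_M \otimes \Z_{(l)}$ is a quasi-isomorphism. By \eqref{eqn:cl}, it suffices to show that
$\omega_U\{s\}$ is admissible for all $s \ge 0$ and all $l$. We shall use two formal properties.
\begin{enumerate}
\item[(A)] The admissible objects are stable under shifts, cones and direct summands.
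\item[(B)] Let $\pi \colon X' \to X$ be projective, and put $D' = \pi^{-1}(D)$ and
$U' = \pi^{-1}(U)$. Then $M' \in \DM(U')$ is admissible for $(X',D')$ if and only if $\pi_*M'$ is
admissible for $(X,D)$.
\end{enumerate}
The first is clear. For the second, note that $\pi_*$ commutes with extension by zero. Moreover,
the inverse images of the members of $\sW(S)$ are cofinal in the corresponding family for
$(X',D')$, since $\pi$ is proper. So $c_{M'}$ and $c_{\pi_*M'}$ are the same map.

\subsection{The projective case}\label{sec:proj}
Assume that $X$ is projective. Two projective schemes containing $U$ as an open subset both
receive a map from the closure of $U$ in their product. So by (B), admissibility depends only on
$U$ and $M$. Also, a projective morphism $U' \to U$ extends to a morphism $X' \to X$ as in (B).

We apply Lemma~\ref{lem:devissage} to the property that $\omega_U$ is admissible. Condition (1) is
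Theorem~\ref{thm:smooth}. For (2), let $\pi \colon U' \to U$ be projective and an isomorphism outside
$Z$, and let $Z' = \pi^{-1}(Z)$. Localization gives an exact triangle
$\omega_{Z'} \to \omega_Z \oplus \omega_{U'} \to \omega_U$ of direct images on $U$, and we apply (A)
and (B). For (3), let $\pi$ be finite flat of degree $a$. By transfers, multiplication by $a$ on
$\Lambda_U$ factors through $\pi_*\Lambda_{U'}$. Applying $\underline{\rm Hom}(-,\omega_U)$, we see
that multiplication by $a$ on $\omega_U$ factors through $\pi_*\omega_{U'}$. This gives (3), as $a$
is prime to $l$.

Thus $\omega_U$ is admissible for every quasi-projective $U$. For the projection
$\pi \colon U \times \P^s \to U$, we have
$\pi_*\omega_{U \times \P^s} = \bigoplus_{i=0}^s \omega_U\{i\}$. So $\omega_U\{s\}$ is admissible for
$s \ge 0$, by (A) and (B).

\subsection{The quasi-projective case}\label{sec:open}
A member of $\sW(S)$ may approach $D$ at infinity, so no single compactification of $X$ is enough.
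We use a tower of them. Put $M = \omega_U\{s\}$ with $s \ge 0$.

Choose a projective compactification $\ov{X}$ of $X$ whose boundary is the support of an effective
Cartier divisor, with ideal $\sJ$. Let $\ov{D} \subset \ov{X}$ be the reduced closure of $D$, with
ideal $\sI$. Let $X_N$ be the blow-up of $\ov{X}$ along $\prod_{i=1}^N(\sI + \sJ^i)$. We obtain a
tower $X_{N+1} \to X_N$ of projective compactifications $a_N \colon X \to X_N$.

Let $Y_N \subset X_N$ be the open subset on which $\sJ^N$ generates $\sI + \sJ^N$. It contains $X$.
Over an affine open $\Spec A \subset \ov{X}$ on which $\sJ = (t)$ and $\sI$ is given by an ideal $I$,
it is the spectrum of
\[
B_N = A[I/t^N] \subset A[1/t].
\]
Since $t$ is not a zero-divisor on $A/I$, we have $B_N/(B_N \cap IA[1/t]) = A/I$. So the closure $D_N$
of $D$ in $Y_N$ is isomorphic to $\ov{D}$. Being projective, it is also the closure of $D$ in $X_N$.

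\begin{lem}\label{lem:separate}
For $W \in \sW(S)$ and $N \gg 0$, the closure of $W$ in $X_N \times S$ is disjoint from
$D_N \times S$.
\end{lem}
\begin{proof}
Let $\ov{W}$ be the reduced closure of $W$ in $\ov{X} \times S$. It meets $\ov{D} \times S$ only over
the boundary. So $\sJ^N\sO_{\ov{W}} \subset \sI\sO_{\ov{W}}$ for $N \gg 0$. Locally on $\ov{W}$, write
$t^N = \sum b_if_i$ with $f_i \in I$. Then $1 = \sum b_i(f_i/t^N)$ on the reduced closure of $W$ in
$Y_N \times S$, whereas the functions $f_i/t^N$ vanish on $D_N$.
\end{proof}

Put $M_N = a_{N*}j_!M \in \DM(X_N)$. This is the direct image of $M_{N+1}$, so the restrictions
$M_N|_{D_N}$ form a direct system in $\DM(\ov{D})$.

\begin{lem}\label{lem:Milnor}
We have $\varinjlim_N M_N|_{D_N} = 0$.
\end{lem}
\begin{proof}
The statement is local, so we work over $\Spec A$. The forgetful functor $\DM \to \SH$ is
conservative and commutes with colimits, pull-backs, direct images and extension by zero. So we may
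work in $\SH$, which is also defined for non-Noetherian schemes.

Let $B = \varinjlim B_N = A + IA[1/t]$, and let $a \colon \Spec A[1/t] \to \Spec B$ be the open
immersion. The ideal $\mathfrak{a} = IA[1/t]$ is common to $B$ and $A[1/t]$, and
$B/\mathfrak{a} = A/I$. Milnor excision for motivic spectra, due to Elmanto, Hoyois, Iwasa and Kelly
\cite{EHIK}, says that restriction is then an equivalence
\[
\SH(B) \xrightarrow{\simeq} \SH(A[1/t]) \times_{\SH(A[1/t]/\mathfrak{a})} \SH(B/\mathfrak{a}).
\]
It follows that $F \simeq a_*a^*F$ for every $F \in \SH(B)$ whose restriction to $B/\mathfrak{a}$ is
zero. Taking $F = a_!j_!M$, we find that $a_*j_!M \simeq F$ restricts to zero on
$\Spec B/\mathfrak{a}$.

Let $\pi_N \colon \Spec B \to \Spec B_N$ be the projection. By the continuity of $\SH$,
\[
a_*j_!M \simeq \varinjlim \pi_N^*\pi_{N*}a_*j_!M = \varinjlim \pi_N^*M_N.
\]
Restricting this to $\Spec B/\mathfrak{a}$, which maps isomorphically onto $D_N$, gives the lemma.
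\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Main}]
Let $U_N = X_N \setminus D_N$. The restriction of $M_N$ to $U_N$ is the direct image of $M$. It is thus
the cone of $\omega_{U_N \setminus U}\{s\} \to \omega_{U_N}\{s\}$, where the first term is pushed forward
to $U_N$. By \S\ref{sec:proj}, (A) and (B), it is admissible for $(X_N,D_N)$. Writing
$E_N = E(M_N|_{U_N})$, this says that
\[
E_N(\Delta^\bullet) \longrightarrow
\fib\big(\RG(X_N,M_N) \to \RG(D_N,M_N|_{D_N})\big)
\]
is a quasi-isomorphism after tensoring with $\Z_{(l)}$. These maps commute with pull-back along the
tower, and we take their colimit.

For a smooth $S$ and a closed $W \subset X_N \times S$, smooth base change gives
$\RG_W(X_N \times S,M_N) = \RG_{W \cap (X \times S)}(X \times S,j_!M)$. Together with
Lemma~\ref{lem:separate}, this shows that $\varinjlim E_N = E(M)$. On the right,
$\RG(X_N,M_N) = \RG(X,j_!M)$ for all $N$. The other term has colimit zero by Lemma~\ref{lem:Milnor},
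since $\RG(\ov{D},-)$ commutes with filtered colimits. The colimit of our maps is therefore $c_M$, and
$M$ is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Intro-3}}
By Theorem~\ref{thm:Miy}, we may replace $z^q(X|D,\bullet)$ by the naive complex. Passing to the perfect
closure of $k$ does not change $z^q(X|D,\bullet)' \otimes \Lambda$, since it is a universal homeomorphism
which multiplies cycles by powers of $p$. Nor does it change motivic cohomology with
$\Lambda$-coefficients \cite[Proposition~8.1]{CD15}. So we may assume that $k$ is perfect.

Take $r = d-q \le 0$. As $U$ is smooth, $\omega_U\{-r\} = \Lambda\{q\}$. Theorem~\ref{thm:Main} gives
$z^q(X|D,\bullet)' \otimes \Lambda \simeq \RG(X,j_!\Lambda(q)[2q])$. It remains to take the derived tensor
product with $R$. \qed

\section{Bloch's torsion theorem for higher cycles with modulus}\label{sec:torsion}

\subsection{Proof of Theorem~\ref{thm:Intro-2}}
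We may assume that $k$ is perfect and that $m$ is a power of a prime $l$. We claim that the \'etale
realization
\[
H^i_\cdh(Y,\Z/m(q)) \longrightarrow H^i_\etl(Y,\mu_m^{\otimes q})
\]
is an isomorphism for all $i$, all $q \ge d+e$ and all quasi-projective $Y$ of dimension at most $d$.

Suppose that $Y$ is smooth, and let $\epsilon$ be the map from its \'etale to its Zariski site. The
Beilinson--Lichtenbaum theorem \cite{Voe11} gives
$\Z/m(q) \simeq \tau^{\le q}R\epsilon_*\mu_m^{\otimes q}$. The truncation has no effect, because affine
open subsets of $Y$ have $l$-cohomological dimension at most $d+e$. This proves the claim for smooth $Y$.
Both theories have cdh descent and transfers, and the realization respects them. So
Lemma~\ref{lem:devissage} gives the claim in general.

Applying the claim to $X$ and $D$, we get
$H^i_\cdh(X|D,\Z/m(q)) \simeq H^i_\etl(X|D,\mu_m^{\otimes q})$. We conclude by
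Theorem~\ref{thm:Intro-3}. \qed

\subsection{Proof of Theorem~\ref{thm:Intro-1}}
Put $i = 2q-n-1$. Apply Theorem~\ref{thm:Intro-2} with $e = 0$ and pass to the limit over the powers of
$l$. The universal coefficient sequence becomes
\begin{multline*}
0 \to \CH^q(X|D,n+1) \otimes \Q_l/\Z_l \xrightarrow{\ \gamma\ } H^i_\etl(X|D,\Q_l/\Z_l(q)) \\
\xrightarrow{\tau_{X|D}} \CH^q(X|D,n)\{l\} \to 0.
\end{multline*}
This proves the first assertion. For the second, we must show that $\gamma = 0$. By construction,
$\gamma$ factors through
\[
H^i_\cdh(X|D,\Lambda(q)) \otimes \Q_l/\Z_l \longrightarrow H^i_\etl(X|D,\Z_l(q)) \otimes \Q_l/\Z_l.
\]
Torsion elements die after tensoring with $\Q_l/\Z_l$. So it suffices to show that every
$x \in H^i_\cdh(X|D,\Lambda(q))$ maps to zero in $H^i_\etl(X|D,\Q_l(q))$.

By continuity, the pair $(X,D)$ and the class $x$ are defined over a finitely generated subfield
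$k_0 \subset k$. The image of $x$ is fixed by the Galois group of $k_0$. Spread $(X,D)$ out over a scheme
of finite type over $\Z[1/l]$ and specialize to a general closed point, using generic base change. If the
image of $x$ is nonzero, we obtain a pair over a finite field for which $2q$ is a Frobenius weight of the
geometric cohomology $H^i_\etl(X|D,\Q_l)$.

For a quasi-projective $Y$ of dimension at most $d$ over a finite field, the weights of
$H^i_\etl(Y,\Q_l)$ are at most $2\min(i,d)$. This holds for smooth $Y$ by \cite[\S3.3]{Del}, and then for
all $Y$ by Lemma~\ref{lem:devissage}. If $Y$ is projective, the weights are at most $i$, again by
\cite[\S3.3]{Del}. The exact sequence
$H^{i-1}_\etl(D,\Q_l) \to H^i_\etl(X|D,\Q_l) \to H^i_\etl(X,\Q_l)$ gives the same bounds for the relative
cohomology.

If $X$ is projective, the weights are thus at most $i < 2q$. If $q > d$, they are at most $2d < 2q$. If
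$q = d \le n$, then $i < q$ and they are at most $2i < 2q$. In each case the weight $2q$ does not occur, so
$\gamma = 0$. \qed

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{cor:descent}]
For a separated \'etale $X$-scheme $V$ of finite type, $(V,D_V)$ is a pair of dimension $d$, and the cycle
class map is natural in $V$. By Theorem~\ref{thm:Intro-3}, the presheaf
$V \mapsto z^q(V|D_V,\bullet) \otimes R$ is equivalent to $V \mapsto \RG(V,j_!R\{q\})$. The latter has
Nisnevich descent, so the former computes its own hypercohomology.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:div}]
Part (1) is the injectivity of $\tau_{X|D}$ in degree $n-1$. By Theorem~\ref{thm:Intro-2}, the kernel in (2)
is a quotient of $H^{2q-n-1}_\etl(X|D,\mu_l^{\otimes q})$ and the cokernel is a subgroup of
$H^{2q-n}_\etl(X|D,\mu_l^{\otimes q})$. These groups are finite, and they vanish in degrees outside $[0,2d]$.
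\end{proof}

\subsection{Optimality of the ranges}
In both examples, $k$ is algebraically closed.

\begin{exm}\label{exm:low}
Let $1 \le q < d$, and put
\[
V = (\A^2 \setminus \{0\}) \times \G_m^{q-1}, \qquad U = V \times \P^{d-q-1}.
\]
Then $U$ is the complement of a reduced simple normal crossing divisor $D$ in
$X = {\rm Bl}_0(\P^2) \times (\P^1)^{q-1} \times \P^{d-q-1}$. Let $W \subset X \times \square^n$ be closed
and disjoint from $D \times \square^n$. Its image in $V \times \square^n$ is proper over $\square^n$, and hence
finite over it because $V$ is quasi-affine. So $W$ has codimension at least $\dim V = q+1$. It follows that
$z^q(X|D,\bullet) = 0$.

On the other hand, $\Lambda[1]$ is a direct summand of both $M^c(\A^2 \setminus \{0\})$ and $M^c(\G_m)$. So
$\Lambda[q]$ is a direct summand of $M^c(U)$. Hence $H^q_\etl(X|D,\Q_l/\Z_l(q))$ and
$H^q_\etl(X|D,\mu_l^{\otimes q})$ are nonzero. Likewise, $H^q_\cdh(X|D,\Z/l(q)) \neq 0$, and
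$H^{2q}_\cdh(X|D,\Lambda(q))$ contains $K^M_q(k) \otimes \Lambda$, which is nonzero if $k$ has large
transcendence degree. So none of Theorems~\ref{thm:Intro-1}--\ref{thm:Intro-3} holds in codimension $q$.
\end{exm}

\begin{exm}\label{exm:open}
Let $0 \le n < d$, $X = \G_m^{n+1} \times \P^{d-n-1}$ and $D = \emptyset$. The motive of $X$ has
$\Z(d)[2d-n-1]$ as a direct summand, so $\Z$ is a direct summand of $\CH^d(X,n+1)$. For $q = d$, the kernel of
$\tau_{X|D}$ therefore contains $\Q_l/\Z_l$. The source and target of $\tau_{X|D}$ then have different finite
coranks, so they are not isomorphic even as abstract groups.
\end{exm}

\end{document}
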